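\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\odd}{\mathbb O}
\newcommand{\even}{\mathbb E}
\newcommand{\cusp}{\mathbb S}
\newcommand{\HH}{\mathcal H}
\newcommand{\XX}{\mathcal X}
\newcommand{\NN}{\mathcal N}
\newcommand{\LL}{\mathcal L}
\newcommand{\depth}{\mathfrak D}
\newcommand{\m}{\mathfrak m}
\newcommand{\ff}{\mathsf f}
\DeclareMathOperator{\rank}{rank}

\title[Triple zeta values of even weight]{Triple zeta values of even weight and period polynomials: exact dimensions and a basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the dimensions of the spaces spanned by the motivic values $\zeta(even,odd,odd)$ and $\zeta(odd,odd,even)$ modulo lower depth, proving two of three formulas conjectured by Ma and Tasaka. We also give a basis of the motivic multiple zeta values of even weight and depth at most 3 in which all arguments are even.
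\end{abstract}

\maketitle

\section{Introduction}

For positive integers $n_1,\ldots,n_r$ with $n_r\ge2$, the multiple zeta value of weight $n_1+\cdots+n_r$ and depth $r$ is the real number
\[\zeta(n_1,\ldots,n_r)=\sum_{0<m_1<\cdots<m_r}\frac1{m_1^{n_1}\cdots m_r^{n_r}}.\]
In depth 2, the linear relations among motivic values with prescribed parities of the arguments are known, and are described by period polynomials \cite{BS,GKZ,Hi,LL,Z}. The same question in depth 3 and even weight was taken up by Ma and Tasaka \cite{MT}. They considered the three families $\zeta(even,odd,odd)$, $\zeta(odd,even,odd)$ and $\zeta(odd,odd,even)$ modulo lower depth, proved upper bounds for the dimensions, and conjectured the exact values. They also conjectured that the values $\zeta(even,even,even)$ span the whole depth 3 quotient.

We prove the conjectured formulas for $\zeta(even,odd,odd)$ and for $\zeta(odd,odd,even)$ in every weight (Theorems \ref{thm:C1} and \ref{thm:C3}). We prove the conjecture on $\zeta(even,even,even)$ in a stronger form, which discards no terms of lower depth and gives a basis (Theorem \ref{thm:even}). As far as we know, the three statements had only been tested numerically, and the sharp upper bound for $\zeta(odd,odd,even)$ depended on an unproved injectivity. We do not settle the case $\zeta(odd,even,odd)$.

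Section 2 translates each statement into a functional equation for a polynomial in three variables. We solve these equations by reduction modulo 2 or 4, after a suitable normalization. The use of the prime 2 in such rank problems goes back to Brown \cite{B} and Zagier \cite{Z}. For $\zeta(odd,odd,even)$ we also use Goncharov's idea \cite{G} of relating depth 3 to the Voronoi complex of ${\rm GL}_3(\Z)$, here with polynomial 1-forms as coefficients.

\section{Preliminaries}

\subsection{Motivic multiple zeta values}

Let $\HH=\bigoplus\HH_k$ be the algebra of motivic multiple zeta values $\zeta^\m(n_1,\ldots,n_r)$ of \cite{B}, with depth filtration $\depth$. As in \cite[Theorem 2.1]{MT}, we identify the algebra-comodule $\HH$ with $\Q\langle \ff_3,\ff_5,\ldots\rangle\otimes\Q[\ff_2]$ so that $\zeta^\m(n)=\ff_n$; for even $n$ this is a rational multiple of $\ff_2^{n/2}$. Put
\[Z_r(x_1,\ldots,x_r)=\sum_{n_1,\ldots,n_r\ge1}\zeta^\m(n_1,\ldots,n_r)\,x_1^{n_1-1}\cdots x_r^{n_r-1}.\]
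Throughout, $k$ is a positive even integer and $N=k-3$. We write
\[\odd=\frac{x^3}{1-x^2},\qquad \even=\frac{x^2}{1-x^2},\qquad \cusp=\frac{x^{12}}{(1-x^4)(1-x^6)}=\sum_k\dim S_k\,x^k,\]
where $S_k$ is the space of cusp forms of weight $k$ for ${\rm SL}_2(\Z)$. It is known (see \cite[\S4.1]{MT}) that
\begin{equation}\label{eq:dim}
\sum_{k}\dim(\depth_r\HH_k/\depth_{r-1}\HH_k)\,x^k=\even,\quad \odd^2-\cusp,\quad(\odd^2-\cusp)\even
\end{equation}
for $r=1,2,3$ respectively.

\subsection{Generating polynomials}

We abbreviate $u=y-x$, $v=z-y$ and $w=z-x$. Let $f(a,b,t)\in\Q[a^2,b^2,t^{\pm1}]$. Define
\begin{align*}
g_f(a,b,t)&=f(a,b,t)+f(b-a,a,t)-f(b-a,b,t),\\
P_f(a,b,t)&=f(a,b,t)+f(b,a,t),\\
H_f(a,y,z)&=f(a,y,z)+f(a,v,y)-f(a,v,z).
\end{align*}
Set $F_f=\mathcal E(H_f)$, where
\[\mathcal E(H)=H(x,y,z)+H(u,x,z)-H(u,y,z)+H(v,x,y)-H(v,x,z).\]
The subscript $f$ will often be dropped. Directly from the definition, $g(-a,-b,t)=g(a,b,t)$ and
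\begin{equation}\label{eq:ds}
g(a,b,t)+g(b,a,t)=g(a,a+b,t)+g(b,a+b,t)=P(a,b,t).
\end{equation}
In this notation, \cite[Lemma 4.6]{MT} is the identity
\begin{equation}\label{eq:F}
\begin{aligned}
F_f&=g(x,y,z)+P(x,v,y)-P(x,v,z)+\Phi_f,\\
\Phi_f(x,y,z)&:=g(u,w,x)-P(u,v,y)+g(v,w,z).
\end{aligned}
\end{equation}

These polynomials describe $Z_2$ and $Z_3$ as follows \cite[Proposition 2.6]{MT}. Let $m_1,m_2\ge3$ be odd and $m_3\ge2$ even. The weight $k$ part of $Z_2$ involves only the words $\ff_k$ and $\ff_{m_1}\ff_{m_2}$, and the coefficient of the latter is $g_f$ for $f=a^{m_1-1}b^{m_2-1}$. The weight $k$ part of $Z_3$ involves only these words and the words $\ff_{m_1}\ff_{m_2}\ff_{m_3}$, whose coefficient is $F_f$ for $f=a^{m_1-1}b^{m_2-1}t^{m_3-1}$.

A homogeneous Laurent polynomial $F(x,y,z)$ of odd degree splits as $F^{(0)}+F^{(1)}+F^{(2)}+F^{(3)}$. Here $F^{(0)}$ is \emph{totally odd}, that is, odd in each variable, and $F^{(j)}$ for $j\ge1$ is odd in the $j$-th variable and even in the others. For a polynomial $F$, let $\pi_jF$ be the sum of the terms of $F^{(j)}$ divisible by $xyz$. Note that odd exponents correspond to even arguments of $\zeta^\m$.

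\subsection{Alternal polynomials}

We call $\Omega(x,y,z)$ \emph{alternal} if
\[\Omega(x,y,z)=\Omega(z,y,x),\qquad \Omega(x,y,z)+\Omega(y,z,x)+\Omega(z,x,y)=0.\]
For example, $\Phi_f$ is alternal, because with $K(x,y,z)=g(u,w,x)$ we have
\begin{equation}\label{eq:K}
\Phi_f=K(x,y,z)-K(y,x,z)-K(y,z,x)+K(z,y,x).
\end{equation}
For a binary form $\chi$ of degree $N$, the polynomial
\[\Psi_\chi(x,y,z)=\chi(y,x)+\chi(y,z)-\chi(x,z)-\chi(z,x)\]
is alternal and is killed by every $\pi_j$. It vanishes for $\chi(y,x)=x^N$.

\begin{lemma}\label{lem:alt}
Let $\Omega$ be an alternal form of degree $N$ with $\pi_1\Omega=0$ or $\pi_3\Omega=0$. Then $\Omega=\varphi+\Psi_\chi$ for some $\chi$ and some totally odd alternal form $\varphi$.
\end{lemma}

\begin{proof}
The two hypotheses are equivalent, since $\Omega^{(1)}(x,y,z)=\Omega^{(3)}(z,y,x)$. Write $\Omega^{(3)}=\alpha(y,z)+\beta(x,z)$, with $\alpha,\beta$ even in the first variable. The cyclic relation gives $\Omega^{(2)}=-(\alpha+\beta)(x,y)-(\alpha+\beta)(z,y)$. So we can take $\varphi=\Omega^{(0)}$ and $\chi(y,x)=\alpha(y,x)-\alpha(x,y)-\beta(x,y)$.
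\end{proof}

Below, \emph{integral} means that the coefficients lie in $\Z_{(2)}$, and \emph{primitive} means integral and nonzero modulo 2. In congruences, a capital variable denotes the square of the small one, as in $A=a^2$. The derivative in the $i$-th argument is written $\partial_i$.

\section{Triple zeta values with even arguments}

\subsection{Statement of results}

For even $n_1,\ldots,n_r$, the harmonic product gives Hoffman's symmetric sum relation \cite{Ho}
\begin{equation}\label{eq:sym}
\sum_{\sigma\in\mathfrak S_r}\zeta^\m(n_{\sigma(1)},\ldots,n_{\sigma(r)})\in\Q\,\zeta^\m(n_1+\cdots+n_r).
\end{equation}

\begin{theorem}\label{thm:even}
For every even $k\ge2$, the space $\depth_3\HH_k$ has a basis consisting of $\zeta^\m(k)$ and the values $\zeta^\m(n_1,\ldots,n_r)$ of weight $k$ and depth $r\in\{2,3\}$ whose arguments are all even and are not in weakly increasing order.
\end{theorem}

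In weight 12, for instance, the ten indices are $(12)$, $(10,2)$, $(8,4)$, $(2,8,2)$, $(8,2,2)$ and the five nontrivial permutations of $(2,4,6)$.

Reducing modulo $\depth_2\HH_k$, we see that the values $\zeta^\m(even,even,even)$ span $\depth_3\HH_k/\depth_2\HH_k$. This is the conjecture at the end of \cite[\S5]{MT}, where the observation is also attributed to Hirose and Sato. The theorem further shows that \eqref{eq:sym} accounts for all linear relations among values with even arguments in depth at most 3; in depth 2 this is a theorem of Tasaka (see \cite[\S1.1]{Hi}). By the period map, every real multiple zeta value of even weight and depth at most 3 is a rational linear combination of the listed values.

\subsection{Proof of Theorem \ref{thm:even}}

The main step is the following proposition. We allow a pole in $t$, which will play the role of $\zeta(0)=-1/2$.

\begin{proposition}\label{prop:even}
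Let $f\in a^2b^2t^{-1}\Q[a^2,b^2,t^2]$ be homogeneous. If $F_f^{(0)}=0$, then $g_f=0$.
\end{proposition}

\begin{proof}
By \eqref{eq:F}, $g^{(0)}(x,y,z)=-\Phi^{(0)}(x,y,z)$. The left side is antisymmetric in $x,y$ by \eqref{eq:ds}, and the right side is symmetric in $x,z$. Transpositions are conjugate in $\mathfrak S_3$, so both sides vanish. Thus $g$ is even in $a$ and in $b$, and $\Phi^{(0)}=0$.

Write $\partial_1\partial_2g=abt^{-1}\gamma(A,B,T)$. Suppose that $\gamma\ne0$, and scale $f$ so that $\gamma$ is primitive. Then $(\partial_1\pm\partial_2)\partial_1\partial_2g\equiv(a+b)t^{-1}\gamma$ modulo 2. Applying $\partial_a\partial_b(\partial_a-\partial_b)$ to the first equality of \eqref{eq:ds} therefore gives
\[(a+b)\big(\gamma(A,B,T)+\gamma(B,A,T)\big)\equiv b\,\gamma(A,A+B,T)+a\,\gamma(B,A+B,T).\]
Separating the terms odd in $a$ from those odd in $b$, we find
\begin{equation}\label{eq:gamma}
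\gamma(A,A+B,T)\equiv\gamma(B,A+B,T)\equiv\gamma(A,B,T)+\gamma(B,A,T).
\end{equation}
Call this common value $\kappa(A,B,T)\in\F_2[A,B,T]$. It is nonzero.

For even $i\ge2$, the identity $\binom in=\frac in\binom{i-1}{n-1}$ shows that
\[\frac1i\sum_{n\ {\rm odd}}\binom in x^ny^{i-n}\ \text{ is integral and }\ \equiv xy(x+y)^{i-2}\pmod 2.\]
Apply this to each monomial of $g$; those not divisible by $ab$ do not contribute to $K^{(0)}$. It follows that $K^{(0)}$ is integral and $K^{(0)}\equiv xyz\,\gamma(U,W,X)$. Since $W\equiv U+V$, equations \eqref{eq:K} and \eqref{eq:gamma} turn $\Phi^{(0)}=0$ into
\[\kappa(U,V,Y+U)+\kappa(U,V,Y)+\kappa(U,V,Y+V)=0.\]
The translations $\tau_U,\tau_V$ of the variable $Y$ are commuting involutions, so $(1+\tau_U+\tau_V)^2=1$ over $\F_2$. Hence $\kappa=0$, a contradiction.

We have shown that $\partial_1\partial_2g=0$. Then $\partial_1\partial_2P=0$, and $P=0$ because $a^2b^2$ divides $P$. So $g=q(a,t)-q(b,t)$ for some $q$, and \eqref{eq:ds} reads $q(a,t)+q(b,t)=2q(a+b,t)$. Setting $b=0$ gives $g=0$.
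\end{proof}

Next we compute the terms of $Z_3$ that were left undetermined in Section 2.2.

\begin{lemma}\label{lem:lower}
Let $m_1,m_2\ge3$ be odd, $f=a^{m_1-1}b^{m_2-1}$ and $g=g_f$. The coefficient of $\ff_{m_1}\ff_{m_2}$ in $Z_3(x,y,z)$ is $\frac12(R_g-F_{f/t})$, where
\[R_g=\frac{g(y,z)}x+\frac{g(x,z)-g(y,z)}{u}+\frac{g(x,y)-g(x,z)}{v}.\]
\end{lemma}

\begin{proof}
Let $s_i(x)=x^{m_i-1}$ and $r_i(x,y)$ be the coefficients of $\ff_{m_i}$ in $Z_1$ and $Z_2$. The formula for double zeta values of odd weight (\cite[Proposition 7]{Z}, \cite[Remark 2.8]{MT}) says that
\[2r_i(x,y)=\frac{s_i(y)-s_i(y-x)}x+\frac{s_i(y-x)-s_i(x)}y+\frac{s_i(x)-s_i(y)}{y-x}.\]
Now use the infinitesimal coaction \cite[Eq.~(3.4)]{B}, which removes subsequences of length $m_1$ from an iterated integral. The subsequences of depth 1 and of depth 2 contribute to our coefficient
\[\mathcal E\big(s_1(a)r_2(y,z)\big)\quad\text{and}\quad r_1(x,y)s_2(z)+r_1(u,w)s_2(x)+r_1(v,w)s_2(z),\]
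respectively. Substitute the formula for $r_i$ and collect the terms by denominator. Those with denominator $w$ cancel, and twice the sum is
\begin{multline*}
\frac{g(y,z)-g(u,w)}x+\frac{P(u,v)-P(x,v)}y+\frac{P(x,v)-g(x,y)-g(v,w)}z\\
+\frac{g(x,z)-g(y,z)}u+\frac{g(x,y)-g(x,z)}v.
\end{multline*}
By \eqref{eq:F}, this equals $R_g-F_{f/t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $\lambda$ be a linear form on $\HH_k$ that kills all values of depth at most 3 with even arguments. In particular $\lambda(\ff_k)=0$. Put
\begin{align*}
f_0&=\sum\lambda(\ff_{m_1}\ff_{m_2})a^{m_1-1}b^{m_2-1},\\
f&=-\frac{f_0}{2t}+\sum\lambda(\ff_{m_1}\ff_{m_2}\ff_{m_3})a^{m_1-1}b^{m_2-1}t^{m_3-1},
\end{align*}
where the sums run over the words of weight $k$ in Section 2.2, and let $g_0=g_{f_0}$. By Lemma \ref{lem:lower},
\[\lambda(Z_2)=g_0,\qquad\lambda(Z_3)=F_f+\tfrac12R_{g_0}.\]
The hypothesis in depth 2 says that $g_0$ is even in each variable. The three terms of $R_{g_0}$ are then even in $y$, $z$ and $x$ respectively, so the hypothesis in depth 3 says that $F_f^{(0)}=0$. Proposition \ref{prop:even} gives $g_f=0$, and the coefficient of $t^{-1}$ gives $g_0=0$. By \eqref{eq:F}, $\lambda$ vanishes on $\depth_3\HH_k$.

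Hence the values with even arguments span $\depth_3\HH_k$, and by \eqref{eq:sym} so do the values listed in the theorem. With $q=x^2$, these are counted by
\[\frac q{1-q}+\frac{q^3}{(1-q)(1-q^2)}+\frac{q^3}{(1-q)^3}-\frac{q^3}{(1-q)(1-q^2)(1-q^3)}.\]
This equals $\even+(\odd^2-\cusp)(1+\even)$, so they form a basis by \eqref{eq:dim}.
\end{proof}

\section{Almost totally odd triple zeta values and period polynomials}

\subsection{Statements of results}

In this section $k\ge8$; in smaller weights there are no indices to consider. Let $\XX$ be the space of forms $f(a,b,t)$ of degree $N$ that are even in $a$ and in $b$. Write $\XX=\XX^0\oplus\NN$, where $\XX^0$ is spanned by the monomials divisible by $ab$ and $\NN$ by the others. For $j\in\{1,2,3\}$, the square matrix $C_k^{(j)}$ of \cite{MT} is the matrix of the map $f\mapsto\pi_jF_f$ on $\XX^0$. We write $\ker C_k^{(j)}\subset\XX^0$ for the kernel of this map, which is the space of left annihilators of the matrix.

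By \cite[Theorem 4.1]{MT}, $\rank C_k^{(j)}$ is the dimension of the span, modulo $\depth_2\HH_k$, of the values $\zeta^\m(n_1,n_2,n_3)$ of weight $k$ with $n_j$ even and the other two arguments odd and at least 3. Conjecture 4.2 of \cite{MT} predicts that $\sum_k\dim\ker C_k^{(j)}x^k$ equals
\[x^{-2}\cusp\even,\qquad \cusp\even,\qquad x^{-2}\cusp\even+(x+x^{-1})\cusp\odd\]
for $j=1,2,3$ respectively.

Let $P_k^+$ be the space of $f\in\XX^0$ such that
\[f(a,b,t)-f(a+b,b,t)+f(a+b,a,t)=0.\]
This means that the coefficient of each power of $t$ is a restricted even period polynomial. Let $W_k^-$ be the space of odd period polynomials, that is, of forms $p(a,b)$ of degree $k-2$, odd in $a$, with
\begin{equation}\label{eq:period}
p(a,b)=p(a+b,a)+p(a+b,b).
\end{equation}
Such a $p$ is symmetric and satisfies $p(1,1)=-p(1,-1)=0$. The Eichler--Shimura theorem gives $\sum\dim P_k^+x^k=\cusp\even$ and $\dim W_k^-=\dim S_k$. For $p\in W_k^-$, put $f_p=tb^{-1}\partial_1p(a,b)\in\XX$, and let $f_p^0$ be its component in $\XX^0$.

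\begin{theorem}\label{thm:C1}
The map $(f,p)\mapsto f+f_p^0$ is an isomorphism from $P_k^+\oplus W_k^-$ onto $\ker C_k^{(1)}$. In particular,
\[\sum_k\dim\ker C_k^{(1)}x^k=x^{-2}\cusp\even.\]
\end{theorem}

The inclusion $P_k^+\subset\ker C_k^{(1)}$ is part of \cite[Theorem 4.3]{MT}. The vectors $f_p^0$ were found experimentally in \cite[\S4.6]{MT}.

\begin{theorem}\label{thm:C3}
We have $\rank C_k^{(3)}=\lfloor(k-2)^2/16\rfloor-1$. Equivalently,
\[\sum_k\dim\ker C_k^{(3)}x^k=x^{-2}\cusp\even+(x+x^{-1})\cusp\odd.\]
\end{theorem}

The two formulations agree because $\sum\dim\XX^0x^k=\odd^2\even$ and
\[\odd^2\even-x^{-2}\cusp\even-(x+x^{-1})\cusp\odd=\frac{x^6}{(1-x^2)^2(1-x^4)}-\frac{x^6}{1-x^2}.\]

In both proofs, the next lemma allows us to work with $\XX$ instead of $\XX^0$.

\begin{lemma}\label{lem:N}
i) If $f\in\NN$, then $\pi_jF_f=0$ for all $j$.\\
ii) If $f\in P_k^+$, then $g_f=0$. If $f\in\XX$ and $g_f=0$, then $f\in P_k^++\NN$.
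\end{lemma}

\begin{proof}
For $f=q(a,t)$ and for $f=q(b,t)$ we have $g_f=q(a,t)$. Then $F_f=q(x,y)+q(u,x)-q(u,y)$ does not involve $z$, which proves i). The relation defining $P_k^+$ is $g_f(-a,b,t)=0$. If $g_f=0$, then $f$ is antisymmetric in $a,b$. Subtracting $f(a,0,t)-f(b,0,t)$ leaves $g_f$ unchanged and gives an element of $\XX^0$, which proves ii).
\end{proof}

\subsection{Proof of Theorem \ref{thm:C1}}

By \eqref{eq:F}, we have $\pi_1F_f=\pi_1\Phi_f$. We first pass from the equation $\pi_1\Phi=0$ to the equation $\Phi=0$, and then solve the latter. Both steps use the following consequence of \eqref{eq:ds}, where $y'=x+z-y$:
\begin{multline}\label{eq:par}
\Phi(x,y,z)+\Phi(x,y',z)\\=P(u,v,x)+P(u,v,z)-P(u,v,y)-P(u,v,y').
\end{multline}

\begin{proposition}\label{prop:C1}
If $f\in\XX$ and $\pi_1\Phi_f=0$, then $\Phi_{f-f'}=0$ for some $f'\in\NN$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:alt}, $\Phi_f=\varphi+\Psi_\chi$. For $f'=q(a,t)\in\NN$, the polynomial $\Phi_{f'}$ is $\Psi_{\chi'}$ with $\chi'(y,x)=q(y-x,x)-q(y-x,y)$. The map $q\mapsto\chi'$ is injective, since a periodic odd polynomial in $t$ is zero. By counting dimensions, its image is the space of all antisymmetric binary forms of degree $N$. After subtracting a suitable $f'$, and changing $\chi$ by a multiple of $x^N$, we may thus assume that
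\[\Phi=\varphi+\beta^+(x,z)-\beta(x,y)-\beta(z,y).\]
Here $\beta(a,t)$ is even in $a$, $\beta(0,t)=0$, and $\beta^+(x,z)=\beta(x,z)+\beta(z,x)$. We show that $\varphi=\beta=0$.

Let $x_1+x_2+x_3+x_4=0$. For $\{i,j,l,n\}=\{1,2,3,4\}$ put
\[\psi_{ij}=\Phi(x_l,-x_i,x_n)=-\varphi(x_l,x_i,x_n)+\beta^+(x_l,x_n)+\beta(x_l,x_i)+\beta(x_n,x_i).\]
By \eqref{eq:par}, $\psi_{ij}+\psi_{ji}=\sum_{r=1}^4P(x_i+x_l,x_i+x_n,x_r)$, and hence $\psi_{ij}+\psi_{ji}=\psi_{ln}+\psi_{nl}$. So $\sum_{j\ne i}(\psi_{ij}+\psi_{ji})$ is half of the sum of all twelve $\psi$'s. Since $\varphi$ is alternal, $\sum_{j\ne i}\psi_{ji}=2\sum_{\{l,n\}\not\ni i}\beta^+(x_l,x_n)$. Together these give $\sum_{j\ne i}\psi_{ij}=2\sum_{j\ne i}\beta^+(x_i,x_j)$. In other words, whenever $b+c+d+e=0$,
\begin{equation}\label{eq:row}
\sum_{\rm cyc}\big(\varphi(c,b,d)-\beta^+(c,d)+2\beta(b,c)\big)=0,
\end{equation}
where the sum is over the cyclic permutations of $(c,d,e)$.

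Replace $(c,d,e)$ by $(c+\epsilon,-c+\epsilon,-b-2\epsilon)$. At $\epsilon=0$ we obtain $\varphi(c,b,c)=2\beta(c,b)-2\beta(b,b)$. Setting $c=0$ gives $\beta(b,b)=0$, and then alternality gives $\varphi(b,b,c)=-\beta(b,c)$. With $\beta'=\partial_2\beta$, the derivatives at $\epsilon=0$ of the three sums in \eqref{eq:row} are therefore
\[2\beta'(b,c),\qquad 4\beta'(c,b)-2\beta'(b,c)-4\beta'(c,c),\qquad4\beta'(b,c)-4\beta'(b,b).\]
It follows that
\begin{equation}\label{eq:beta}
\beta'(b,c)+\beta'(c,b)=\beta'(b,b)+\beta'(c,c).
\end{equation}

Suppose that the pair $(\varphi,\beta)$ is nonzero, and scale it to be primitive. Write its reduction modulo 2 as $\varphi\equiv xyz\,\bar\varphi(X,Y,Z)$ and $\beta\equiv t\bar\beta(A,T)$. Then $\beta'\equiv\bar\beta$ and $\bar\beta(B,B)=0$, so $\bar\beta$ is symmetric by \eqref{eq:beta}. Take $c,d,e$ as independent variables in \eqref{eq:row}. Since $bcd\equiv cde+cD+dC$, the terms odd in $c$ and even in $d,e$ give
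\begin{equation}\label{eq:rowbar}
D\bar\varphi(C,B,D)+E\bar\varphi(C,B,E)=\bar\beta(D,C)+\bar\beta(E,C),
\end{equation}
where $B=C+D+E$. Multiply by $C$ and sum cyclically. The left side cancels, so $\sum_{\rm cyc}(C+D)\bar\beta(C,D)=0$. Setting $E=0$ shows that $\bar\beta=0$.

Now \eqref{eq:rowbar} says that $\nu_B=\bar\varphi(C,B,D)/E$ does not depend on the order of $C,D,E$. Define $\nu_C,\nu_D,\nu_E$ in the same way. By alternality any three of these four functions have sum zero, so all four vanish. Thus $\bar\varphi=0$, which contradicts primitivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C1}]
Let $p\in W_k^-$. Applying $\partial_a-\partial_b$ to \eqref{eq:period} gives
\[(\partial_1p-\partial_2p)(a,b)=\partial_1p(a,a+b)-\partial_1p(b,a+b).\]
With Euler's identity, this shows that $f=f_p/(k-2)$ satisfies
\begin{equation}\label{eq:gp}
g_f(a,a+b,t)=\frac{t\,p(a,b)}{a(a+b)},\qquad P_f(a,b,t)=\frac{t\,p(a,b)}{ab}.
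\end{equation}
Hence $\Phi_f=p(u,v)(xv-yw+zu)/(uvw)=0$. By Lemma \ref{lem:N}, the map of the theorem takes values in $\ker C_k^{(1)}$.

If $f_p\in P_k^++\NN$, then $P_{f_p}\in\NN$, so $p$ is a multiple of $a^{k-3}b+ab^{k-3}$. As $p(1,1)=0$, we get $p=0$. This proves injectivity.

For surjectivity, by Proposition \ref{prop:C1} it suffices to show that each $f\in\XX$ with $\Phi_f=0$ lies in $f_p+P_k^++\NN$ for some $p\in W_k^-$. The right side of \eqref{eq:par} is a second difference of $P$ in $t$. It vanishes, so $P=t\,p(a,b)/(ab)$ for a symmetric form $p$, odd in $a$. By \eqref{eq:ds}, the equation $\Phi_f=0$ then reads
\[g(u,w,x+w)-g(u,w,x)=p(u,v)/u.\]
Since $g$ is odd in $t$, it must be given by \eqref{eq:gp}. The relation $g(a,b,t)+g(b,a,t)=P$ becomes $p(a,b-a)+p(b,a-b)=p(a,b)$, which is \eqref{eq:period} after $a\mapsto-a$. So $p\in W_k^-$, and $f-f_p/(k-2)\in P_k^++\NN$ by Lemma \ref{lem:N} ii). The dimension formula follows from $1+\even=x^{-2}\even$.
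\end{proof}

\subsection{Proof of Theorem \ref{thm:C3}}

For a form $\Omega(x,y,z)$ of degree $N$, put
\[M_\Omega(a,b,c)=\Omega(-a,b+c,b)+\Omega(-a,b+c,c).\]
We say that $\Omega$ is \emph{admissible} if it is alternal and $M_\Omega$ is symmetric in $a,b,c$. Let
\[\Omega_*=u^N-v^N+x^{N-1}v-z^{N-1}u.\]
This is $\Psi_\chi$ for $\chi(y,x)=(y-x)^N-x^{N-1}y$. Thus $\pi_3\Omega_*=0$, while $\Omega_*(0,0,1)\ne0$. Theorem \ref{thm:C3} follows at once from Lemma \ref{lem:N} i) and the next two propositions.

\begin{proposition}\label{prop:L}
There is a space $\LL$ of admissible forms, of dimension $\lfloor(k-2)^2/16\rfloor$, such that $\Omega_*\in\LL$ and $\pi_3\LL=\{\pi_3F_f\mid f\in\XX\}$.
\end{proposition}

\begin{proposition}\label{prop:inj}
If $\Omega$ is admissible and $\pi_3\Omega=0$, then $\Omega\in\Q\,\Omega_*$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:L}]
Let $\Lambda$ be the lattice of linear forms in three variables with coefficients in $\Z$. Let $\mathcal F$ be the space of 1-forms whose coefficients are forms of degree $N$ over $\Q$. As $N+1$ is even, $\mathcal F$ is a module over $\Gamma={\rm PGL}_3(\Z)\cong{\rm SL}_3(\Z)$. It is the sum of the irreducible algebraic representations of highest weights $(N+1,0,0)$ and $(N,1,0)$, so $H_0(\Gamma,\mathcal F)=0$. The group $H^1({\rm SL}_3(\Z),V)$ vanishes for every finite-dimensional representation $V$ over $\Q$ \cite[\S16]{BMS}. By duality, $H_1(\Gamma,\mathcal F)=0$.

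(Step 1: a cell complex). A \emph{tetrahedron} is a set $\{x_0,x_1,x_2,x_3\}\subset\Lambda$ whose differences generate $\Lambda$, taken up to translation and sign. A \emph{quadrilateral} is a tetrahedron with a cyclic order, up to reversal. Its four sides $x_{i+1}-x_i$ form a \emph{superbase}: a set of four generators of $\Lambda$ with sum zero, up to a common sign. Each tetrahedron and each superbase comes from three quadrilaterals. We get a bipartite graph whose edges are the quadrilaterals, oriented from tetrahedron to superbase.

A \emph{prism} consists of a pair $\pm t$ and a triangle $\{y_0,y_1,y_2\}$, taken up to translation and sign, such that $t,y_1-y_0,y_2-y_0$ is a basis of $\Lambda$. For each prism, attach a 2-cell along the cycle of length 12
\[\sum_{i\in\Z/3}\sum_\pm\big[(y_{i-1},y_i,y_i\pm t,y_{i+1})-(y_{i-1},y_i\pm t,y_i,y_{i+1})\big].\]

The resulting complex is simply connected. To see this, recall the Voronoi decomposition of the symmetric space of ${\rm SL}_3$ (see \cite{G,Sou}). Its cells of codimension 0, 1 and 2 are spanned by the squares of six, five and four edges of a tetrahedron. Deleting two opposite edges gives a superbase, and deleting two adjacent edges gives a prism. The dual 2-skeleton is simply connected, because the symmetric space is contractible. Its vertices are the tetrahedra, and it has a triangle for each superbase and a hexagon for each prism. Each of its edges lies on exactly one triangle. Retracting each triangle onto a tripod gives our complex.

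The stabilizers of cells are finite. Hence $H_0(\Gamma,\mathcal F)$ and $H_1(\Gamma,\mathcal F)$ are computed by the complex $\mathcal C_2\to\mathcal C_1\to\mathcal C_0$ of equivariant $\mathcal F$-valued functions on oriented cells, in which the differential sums over incident cells. Let $\mathcal Z\subset\mathcal C_1$ be the space of cycles. Then
\[\mathcal Z=\partial\mathcal C_2,\qquad\dim\mathcal Z=\dim\mathcal C_1-\dim\mathcal C_0.\]
In ${\rm GL}_3(\Z)$, the stabilizers of the two kinds of vertices are reflection groups $\mathfrak S_4\times\{\pm1\}$ with degrees $2,4,6$. The stabilizer of an edge is a reflection group with degrees $2,2,4$. By Solomon's theorem \cite{Sol}, the invariant 1-forms of a finite reflection group are freely generated, over the invariants, by the differentials of the basic invariants. So $\dim\mathcal Z$ is the coefficient of $q^{k-2}$ in
\[\frac{2q^2+q^4}{(1-q^2)^2(1-q^4)}-\frac{2(q^2+q^4+q^6)}{(1-q^2)(1-q^4)(1-q^6)}=\frac{q^4}{(1-q^2)^2(1-q^4)},\]
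which is $\lfloor(k-2)^2/16\rfloor$.

(Step 2: admissibility). An element of $\mathcal C_1$ is a 1-form $\omega(x_0,x_1,x_2,x_3)$ in the differences of the $x_i$ that is invariant under dihedral permutations. Let $\Omega(x,y,z)$ be its coefficient of $dx_0$ at $(0,x,y,z)$. By cyclic invariance $\Omega$ determines $\omega$. Define $\LL$ to be the space of the $\Omega$ with $\omega\in\mathcal Z$.

Invariance under reversal and the cycle condition at a tetrahedron show that $\Omega$ is alternal. The cycle condition at a superbase says that the cyclic sum of $\omega(0,a,a+b,a+b+c)$ over $a,b,c$ is zero. Modulo $d(a+b+c)$, this summand is
\[\Omega(-a,b+c,b)\,da+\Omega(-c,a+b,b)\,dc.\]
Therefore $M_\Omega(a,b,c)\,da+M_\Omega(b,c,a)\,db+M_\Omega(c,a,b)\,dc$ is a multiple of $d(a+b+c)$. So $M_\Omega$ is cyclically invariant. It is also symmetric in $b,c$, and $\Omega$ is admissible.

(Step 3: the image under $\pi_3$). An element of $\mathcal C_2$ is a 1-form $\eta(t;y_0,y_1,y_2)$ in $t$ and the differences of the $y_i$, invariant under $t\mapsto-t$ and alternating in the $y_i$. Its boundary is
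\[\sum_{i\in\Z/4}\big[\eta(x_i-x_{i-1};x_{i+1},x_{i+2},x_{i+3})-\eta(x_{i+1}-x_i;x_{i+1},x_{i+2},x_{i+3})\big].\]
Let $\ell(y,z,t)$ and $G(t,y,z)$ be the coefficients of $dt$ and $dy_0$ in $\eta$ at $(t;0,y,z)$. The corresponding element of $\LL$ is
\begin{equation}\label{eq:bd}
\big[\mathcal E(G)-G(z,x,y)\big]+\big[\ell(x,y,z)-\ell(y,z,x)+\ell(u,w,x)-\ell(u,w,z)\big].
\end{equation}

We determine the possible $\ell$ and $G$. Let $V$ be the space of binary forms of a given even degree, or of binary 1-forms with coefficients of a given odd degree. The substitutions $\sigma:(a,b)\mapsto(-b,a)$ and $\rho:(a,b)\mapsto(b-a,-a)$ generate ${\rm PSL}_2(\Z)$. By complete reducibility,
\[V=V^{{\rm SL}_2}+(1-\sigma)V+(1-\rho)V.\]
Suppose that $\xi\in V$ and that $\xi(y_1-y_0,y_2-y_0)$ is alternating. Average this decomposition of $\xi$ over $\langle\rho\rangle$, and antisymmetrize it in $a,b$. We find
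\[\xi=\xi_0+(1+\rho+\rho^2)\xi_1,\]
where $\xi_0\in\Q(a\,db-b\,da)$ and $\xi_1(a,b)=\xi_1(-a,b)=-\xi_1(b,a)$. Apply this to the coefficient of each power of $t$ in $\eta$. For the $dt$ part, the $\xi_1$ assemble into some $f'\in\XX$ antisymmetric in $a,b$. For the rest, they assemble into $f(t,b,a)\,da-f(t,a,b)\,db$ with $f\in\XX$. This gives
\[\ell=g_{f'},\qquad G(t,y,z)=H_f(t,y,z)-f(t,z,y)+c\,t^{N-1}(z-y)\]
with $c\in\Q$. Conversely, all such $f,f',c$ occur.

The last term of $G$ contributes $c\,\Omega_*$ to \eqref{eq:bd}. The rest of the first bracket differs from $F_f=\mathcal E(H_f)$ by terms that are even in $z$ or odd in $x$. Since $P_{f'}=0$, the second bracket is $F_{f'}-\ell(y,z,x)$ by \eqref{eq:ds} and \eqref{eq:F}. So $\pi_3$ sends \eqref{eq:bd} to $\pi_3F_{f+f'}$, as required.
\end{proof}

\subsection{Proof of Proposition \ref{prop:inj}}

By Lemma \ref{lem:alt}, $\Omega=\varphi+\Psi_\chi$. We first remove $\chi$ by an exact computation, and then show that $\varphi=0$ by reduction modulo 4.

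\begin{proof}[Proof of Proposition \ref{prop:inj}]
(Step 1). Write $\chi(y,x)=\sum_i\chi_i\binom Ni x^iy^{N-i}$. For even $i,j\ge2$ with $i+j<N$, only the term $2\chi(b+c,-a)$ of $M_\Omega$ contains $a^ib^jc^{N-i-j}$. Its coefficient is $2\chi_iN!/(i!\,j!\,(N-i-j)!)$. Symmetry in $a,b$ gives $\chi_2=\chi_4=\cdots=\chi_{N-3}$. The form $\Omega_*$ is admissible by Proposition \ref{prop:L}. After subtracting a multiple of it, and dropping the term $x^N$ from $\chi$, we may assume that
\[\chi(y,x)=\lambda_1x^{N-1}y+\lambda_2y^N+\alpha(y,x),\]
where $\alpha$ is even in its first variable and $\alpha(0,x)=0$. Put
\begin{align*}
r(b,c)&=\alpha(b+c,b)+\alpha(b+c,c)+\alpha(b,c)+\alpha(c,b),\\
M_0(a,b,c)&=2\big(\alpha(b,a)+\alpha(c,a)-\alpha(b+c,a)\big)\\
&\qquad-\varphi(a,b+c,b)-\varphi(a,b+c,c).
\end{align*}
Substitution shows that, up to a symmetric polynomial, $M_\Omega$ equals
\[(3\lambda_2-\lambda_1)a^N+4\lambda_2(b+c)^N+r(b,c)+M_0(a,b,c).\]
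This expression is therefore symmetric. It contains no positive even power of $a$, so each of its monomials is totally odd or is one of $a^N,b^N,c^N$. Hence $M_0$ is totally odd and symmetric, and
\begin{equation}\label{eq:r}
4\lambda_2(b+c)^N+r(b,c)=(3\lambda_2-\lambda_1)(b^N+c^N).
\end{equation}

From $M_0(a,b,0)=0$ we get $\varphi(a,b,b)=0$. By alternality, $\varphi$ vanishes whenever two arguments agree up to sign. The equalities
\begin{gather*}
M_0(1,1,1)=-M_0(1,1,-1),\qquad M_0(2,1,1)=-M_0(2,1,-1),\\
M_0(1,2,-1)=M_0(2,1,-1)
\end{gather*}
thus read $\alpha(2,1)=4\alpha(1,1)$, $\alpha(2,2)=4\alpha(1,2)$ and $\alpha(2,1)=2\alpha(1,2)$. They imply $2^N\alpha(1,1)=8\alpha(1,1)$. Since $N\ge5$, all these values vanish, and so $r(1,0)=r(1,1)=0$. Evaluating \eqref{eq:r} at these two points gives $\lambda_1=\lambda_2=0$. Consequently $r=0$.

For $a+b+c=0$, let $\delta_b=\alpha(a,b)+\alpha(c,b)$, and define $\delta_a,\delta_c$ likewise. The equation $r=0$ says that any two of them have sum zero, so all vanish. Thus $\alpha(c+b,b)=-\alpha(c,b)$, and the leading coefficient in $c$ shows that $\alpha=0$. We are left with $\Omega=\varphi$.

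(Step 2). Suppose that $\varphi\ne0$, and scale it to be primitive. Write
\[xyz\,\varphi(x,y,z)=\theta(X,Y,Z),\qquad -abc\,M_0(a,b,c)=\mu(A,B,C).\]
Then $\theta$ is primitive and alternal, $\mu$ is integral and symmetric, and
\[c\,\theta(A,B+C+2bc,B)+b\,\theta(A,B+C+2bc,C)=(b+c)\mu(A,B,C).\]
Modulo 2, the terms odd in $b$ give $\theta(A,B+C,C)\equiv\mu(A,B,C)$, whence $(\partial_2\theta)(A,B+C,C)\equiv\partial_2\mu$. Modulo 4, the terms odd in $c$ then give
\[\theta(A,B+C,B)\equiv\mu-2B\,\partial_2\mu\equiv\mu(A,-B,C),\]
because $1-2n\equiv(-1)^n$. We have proved that
\begin{equation}\label{eq:mod4}
\theta(X,Y,Z)\equiv\mu(X,-Z,Y-Z)\pmod4.
\end{equation}

All congruences below are modulo 4. The symmetry of $\mu$ and the equality $\theta(X,Y,Z)=\theta(Z,Y,X)$ yield
\begin{align*}
\theta(X,Y,Z)&\equiv\theta(X,-Y,Z-Y)\equiv\theta(X-Y,-Y,Z)\\
&\equiv\theta(-X,Y-X-Z,-Z).
\end{align*}
Repeated use of these rules gives
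\begin{align*}
\theta(X-Y,-Y,Z-Y)&\equiv\theta(X-Y,Y,Z)\equiv\theta(X-2Y,-Y,Z),\\
\theta(-Y,X-Y,Z-Y)&\equiv\theta(Y,X+Y-Z,Y-Z)\\
&\equiv\theta(Y,Z-X-Y,-X)\equiv\theta(-Y,Z-2Y,X),
\end{align*}
and in the same way $\theta(-Y,Z-Y,X-Y)\equiv\theta(-Y,X-2Y,Z)$. Now compare the cyclic relation for $\theta$ at $(X-Y,-Y,Z-Y)$ with the one at $(X-2Y,-Y,Z)$. Two of the three terms agree, and hence
\[\theta(-Y,Z-2Y,X)\equiv\theta(-Y,Z,X-2Y).\]
This says that $(\partial_2+\partial_3)\theta$ is divisible by 2. By \eqref{eq:mod4} so is $\partial_2\mu$, and by symmetry so is every first derivative of $\mu$.

Let $l_1,l_2,l_3$ be linear forms in $X,Y,Z$ over $\Z$ whose classes form a basis of $\F_2^3$. By what we have just shown, $\mu(l_1,l_2,l_3)$ modulo 4 depends only on these classes. It is symmetric, and \eqref{eq:mod4} gives $\mu(A,B,C)\equiv\mu(-B,-A,C-A-B)$. So it depends only on the set $\{l_1,l_2,l_3,l_1+l_2+l_3\}\subset\F_2^3$, which is the complement of a plane $\Pi$. Denote it by $\mu_\Pi$. Then $\theta(l_1,l_2,l_3)\equiv\mu_\Pi$ for $\Pi=\langle l_2,l_1+l_3\rangle$.

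The cyclic relation now says that, for each nonzero vector of $\F_2^3$, the three $\mu_\Pi$ with $\Pi$ containing that vector have sum zero. Summing over all seven vectors gives $\sum_\Pi\mu_\Pi\equiv0$. Summing over the three nonzero vectors of one plane $\Pi$ then gives $2\mu_\Pi\equiv0$. Thus $\theta$ is divisible by 2, a contradiction.
\end{proof}

\section{Further remarks}

Ma and Tasaka factor $C_k^{(3)}=B_k^{(3)}E_k^{(3)}$, where $B_k^{(3)}$ is block diagonal and its blocks $B_n$ come from double zeta values of odd weight $n$. Li and Liu \cite{LL} proved that $\dim\ker B_n=\dim S_{n-1}+\dim S_{n+1}$. Together with Theorem \ref{thm:C3}, this gives
\[\sum_k\dim\big({\rm Im}\,B_k^{(3)}\cap\ker E_k^{(3)}\big)x^k=x^{-2}\cusp\even.\]
So the source and the target of the map in \cite[Theorem 4.5]{MT} have the same dimension. Our argument neither uses nor proves the injectivity of that map.

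The remaining case $j=2$ of \cite[Conjecture 4.2]{MT} asserts that $f\in\XX^0$ and $\pi_2F_f=0$ imply $g_f=0$. For integral $f$ antisymmetric in $a,b$, formula \eqref{eq:F} shows that $F_f^{(2)}$ vanishes modulo 2. We have not found a normalization that overcomes this degeneracy, and the case remains open.

\end{document}
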